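\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the product formula for dynamical degrees
of semi-conjugate maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f$ be a dominant meromorphic self-map which is semi-conjugate to a
map $g$. A theorem of Dinh and Nguy\^en computes the dynamical degrees
of $f$ from those of $g$ and from the degrees of $f$ along the fibers.
We deduce this theorem, together with the existence of all the degrees
involved, from the Hodge index inequality. Both the upper and the lower
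bound are read off the leading coefficient of one polynomial. The proof
is the same for projective manifolds and for compact K\"ahler manifolds.
\end{abstract}

\noindent
{\bf Classification AMS 2020:} Primary 37F80, Secondary 32H50, 32Q15.

\section{Introduction} \label{introduction}

Let $(X,\omega_X)$ and $(Y,\omega_Y)$ be compact K\"ahler manifolds of
dimensions $k\geq l$, with $\int_Y\omega_Y^l=1$. All manifolds in this
paper are connected. Consider dominant meromorphic self-maps $f$ of $X$
and $g$ of $Y$, and suppose that $\pi\circ f=g\circ\pi$ for a dominant
meromorphic map $\pi:X\to Y$.

Three families of growth rates are attached to such a semi-conjugacy.
The dynamical degrees $d_p(f)$ and $d_p(g)$ tell how fast the iterates
expand $p$-dimensional volumes in $X$ and in $Y$. The relative dynamical
degrees $d_p(f|\pi)$ do the same inside the fibers of $\pi$. They are
all constructed in Section \ref{section_degree}. Our purpose is to give
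a short proof of the following product formula.

\begin{theorem}[Dinh--Nguy\^en, Dinh--Nguy\^en--Truong] \label{th_main}
Suppose that $X$ and $Y$ are projective manifolds, or more generally
compact K\"ahler manifolds, and that $f,g,\pi$ are as above. For every
$0\leq p\leq k$,
$$d_p(f)=\max_{\max\{0,p-k+l\}\leq j\leq\min\{p,l\}}
d_j(g)\,d_{p-j}(f|\pi).$$
\end{theorem}

The projective case is the main theorem of \cite{DN} and the K\"ahler
case was obtained in \cite{DNT}. Truong \cite{Truong} and Dang
\cite{Dang} proved versions in arbitrary characteristic. These proofs
have two steps in common. One first bounds a positive class by a
combination of the classes $\pi^*(\omega_Y^j)\wedge\omega_X^{p-j}$, by
means of a regularization of currents, a moving lemma or an estimate for
the diagonal which is adapted to $\pi$. One then iterates a triangular
system of inequalities between auxiliary mixed degrees. Recently, Abboud
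and Xie \cite[Section 4]{AX} gave a more elementary proof for projective
varieties, based on Siu's inequality and on numerical classes over
birational models.

The argument below needs neither of these two steps, and it uses no
currents, no cycle classes and no bigness criterion. Its model is a fact
of linear algebra. The spectral radius of a block triangular matrix is
bounded by \emph{every} operator norm, and a suitable rescaling of the
norm makes the off-diagonal block negligible. In the same way, we have
\begin{equation} \label{eq_intro}
d_p(f)^n\leq 2^{p(k-p)}\,
\frac{\int_X (f^n)^*(\omega^p)\wedge\omega^{k-p}}{\int_X\omega^k}
\end{equation}
with a constant which does not depend on the form $\omega$. Take
$\omega=\omega_X+t\pi^*(\omega_Y)$. The two integrals are then
polynomials of degree $l$ in $t$, and their leading coefficients involve
only degrees on the base and degrees along the fibers. The upper bound
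for $d_p(f)$ follows by letting $t\to\infty$, and the lower bound by
taking $t=1$. We prove (\ref{eq_intro}) in full. Apart from Stokes'
formula, de Rham's theorem in top degree and Fekete's lemma, we only
quote the resolution of indeterminacies and the Hodge index inequality
(Theorem \ref{th_hodge}).

Several of the ingredients have been used before. Proposition
\ref{prop_triangle} is a form of the reverse Khovanskii--Teissier
inequality of Xiao, Popovici and Lehmann--Xiao \cite{Xiao,Popovici,LX}.
Its derivation from the Hodge index inequality, at the cost of a power
of $2$, comes from the theory of Lorentzian polynomials, see
Br\"and\'en--Huh \cite{BH} and Hu--Xiao \cite{HX}. The construction of
dynamical degrees from an inequality of this kind follows
Boucksom--Favre--Jonsson \cite{BFJ}, Dang \cite{Dang} and Jiang--Li
\cite{JL}. Song \cite{Song} proved an arithmetic analogue of the case
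$l=1$, $g={\rm id}$ by twisting a Hermitian metric, which is the
arithmetic counterpart of adding $t\pi^*(\omega_Y)$. The works
\cite{AX,Song} are the closest to this one, and we claim no priority for
the idea of varying the polarization. Our comparison with \cite{AX}
concerns the tools and the scope; we have not compared the two arguments
step by step. What we contribute is a complete and short passage from
the Hodge index inequality to Theorem \ref{th_main}, K\"ahler case
included.

For completeness, we also recover two consequences which were drawn in
\cite{DN,DNT}.

\begin{corollary} \label{cor_degree}
If $k=l$, then $d_p(f)=d_p(g)$ for all $p$.
\end{corollary}

\begin{corollary} \label{cor_distinct}
If one of the sequences $(d_j(g))_j$ and $(d_q(f|\pi))_q$ has two equal
consecutive terms, then so does $(d_p(f))_p$.
\end{corollary}

\section{Positive closed forms} \label{section_form}

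This section contains the two facts on integrals of $(1,1)$-forms that
we need, a Fubini formula and a triangle inequality. They involve no
dynamics.

Call a form on $X$ {\it admissible} if it equals $h^*(\omega_Z)$ for
some meromorphic map $h$ from $X$ to a compact K\"ahler manifold
$(Z,\omega_Z)$. We regard it as a smooth semi-positive $(1,1)$-form on a
dense Zariski open set, which may be shrunk at will. Products and
pull-backs are taken pointwise on such sets. Hence pull-back by dominant
meromorphic maps is compatible with wedge-products and with composition.
Admissible forms are stable under these pull-backs, under multiplication
by positive constants, and under sums (take the product of the targets).

An admissible form is {\it big} if it is strictly positive on a dense
Zariski open set. Bigness is preserved when we add an admissible form,
and when we pull back by a dominant map between manifolds of the same
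dimension.

Given finitely many meromorphic maps $h_i$ as above, there are a compact
K\"ahler manifold $\widehat X$ and a holomorphic bi-meromorphic map
$\tau:\widehat X\to X$ such that all the $h_i\circ\tau$ are holomorphic.
It is enough to desingularize their joint graph by blow-ups, using the
theorems of Hironaka and Blanchard, see \cite{Wlodarczyk,Blanchard}. We
call $\widehat X$ a {\it model} of $X$. Thus finitely many admissible
forms always extend to smooth closed semi-positive forms on a common
model. In particular, for admissible $\alpha_1,\ldots,\alpha_k$, the
number
$$\la\alpha_1\cdots\alpha_k\ra:=\int_X\alpha_1\wedge\cdots\wedge\alpha_k$$
is finite and non-negative. We use the same notation on other manifolds
and omit the sign $\wedge$. If $h:X'\to X$ is a dominant meromorphic map
with $\dim X'=k$, and $\deg h$ is the cardinality of its generic fiber,
a change of variables gives
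\begin{equation} \label{eq_change}
\la h^*\alpha_1\cdots h^*\alpha_k\ra=(\deg h)\,\la\alpha_1\cdots\alpha_k\ra.
\end{equation}

We will use the classical Hodge index inequality in the form given to it
by Khovanskii, Teissier and Gromov, see \cite{Gromov,DN06}. For ample
classes, it is the Hodge index theorem on a complete intersection
surface.

\begin{theorem} \label{th_hodge}
On a compact K\"ahler manifold of dimension $k\geq2$, let $\eta,\gamma$
be K\"ahler forms and let $\Omega$ be a product of $k-2$ K\"ahler forms.
Then
$$\la\Omega\,\eta^2\ra\,\la\Omega\,\gamma^2\ra\leq\la\Omega\,\eta\,\gamma\ra^2.$$
\end{theorem}

The inequality remains true for admissible forms: pass to a model, add
$\epsilon$ times a K\"ahler form to each factor, and let $\epsilon\to0$.

Now let $\pi:X\to Y$ be a dominant meromorphic map and put $m:=k-l$. For
a product $\Phi$ of $m$ admissible forms on $X$, set
$$\la\Phi\ra_\pi:=\la\pi^*(\omega_Y^l)\,\Phi\ra.$$
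This number is strictly positive when the factors of $\Phi$ are big,
because $\pi$ is a submersion at a generic point. We allow $Y$ to be a
point, in which case $m=k$ and $\la\Phi\ra_\pi=\la\Phi\ra$.

\begin{lemma} \label{lemma_fubini}
If $\Phi$ is as above and $\Psi$ is a product of $l$ admissible forms on
$Y$, then
$$\la\pi^*(\Psi)\,\Phi\ra=\la\Psi\ra\,\la\Phi\ra_\pi.$$
\end{lemma}

\begin{proof}
Replacing first $Y$ and then $X$ by models, we can assume that $\Psi$
and $\Phi$ are smooth and closed and that $\pi$ is holomorphic. The form
$\omega_Y$ is replaced by its pull-back, and the integrals do not
change. The form $\Psi-\la\Psi\ra\omega_Y^l$ has top degree and integral
zero on $Y$, so it is exact. Hence
$\pi^*(\Psi-\la\Psi\ra\omega_Y^l)\wedge\Phi$ is exact, and its integral
vanishes.
\end{proof}

Fix $0\leq p\leq m$. For big forms $\alpha,\beta$ on $X$, define
$$\delta(\alpha,\beta):=2^{p(m-p)}\,
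\frac{\la\alpha^p\beta^{m-p}\ra_\pi}{\la\beta^m\ra_\pi}.$$

\begin{proposition} \label{prop_triangle}
For all big forms $\alpha,\beta,\gamma$ on $X$,
$$\delta(\alpha,\beta)\leq\delta(\alpha,\gamma)\,\delta(\gamma,\beta).$$
\end{proposition}

\begin{proof}
Put $u_{i,j}:=\la\alpha^i\beta^j\gamma^{m-i-j}\ra_\pi>0$. We have to
show that
\begin{equation} \label{eq_corner}
\frac{u_{0,0}\,u_{p,m-p}}{u_{p,0}\,u_{0,m-p}}\leq 2^{p(m-p)}.
\end{equation}
This is an equality if $p=0$ or $p=m$. Otherwise, for $0\leq i<p$ and
$0\leq j<m-p$, take
$$\Omega:=\pi^*(\omega_Y^l)\,\alpha^i\beta^j\gamma^{m-i-j-2}
\quad\mbox{and}\quad
\eta:=\frac{\alpha}{u_{i+1,j}}+\frac{\beta}{u_{i,j+1}}.$$
Then $\la\Omega\,\gamma^2\ra=u_{i,j}$ and
$\la\Omega\,\eta\,\gamma\ra=2$. Keeping only the cross term of $\eta^2$,
we also get
$\la\Omega\,\eta^2\ra\geq 2u_{i+1,j+1}/(u_{i+1,j}u_{i,j+1})$. So Theorem
\ref{th_hodge} gives
$$\frac{u_{i,j}\,u_{i+1,j+1}}{u_{i+1,j}\,u_{i,j+1}}\leq2.$$
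The product of these $p(m-p)$ inequalities telescopes to
(\ref{eq_corner}).
\end{proof}

\section{Dynamical degrees} \label{section_degree}

Let $f,g,\pi$ be as in Theorem \ref{th_main}. For $n\geq0$ and
$0\leq p\leq m$, put
$$\lambda_p(f^n|\pi):=\big\la(f^n)^*(\omega_X^p)\,\omega_X^{m-p}\big\ra_\pi
\quad\mbox{and}\quad
d_p(f|\pi):=\lim_{n\to\infty}\lambda_p(f^n|\pi)^{1/n}.$$
The next proposition shows that this limit exists and can be computed
with any big form in place of $\omega_X$.

\begin{proposition} \label{prop_degree}
The limit $d_p(f|\pi)$ exists, and for every big form $\omega$ on $X$,
$$d_p(f|\pi)=\lim_{n\to\infty}\delta\big((f^n)^*\omega,\omega\big)^{1/n}
=\inf_{n\geq1}\delta\big((f^n)^*\omega,\omega\big)^{1/n}.$$
\end{proposition}

\begin{proof}
Let $\Phi$ be a product of $m$ admissible forms. By (\ref{eq_change}),
the relation $\pi\circ f=g\circ\pi$ and Lemma \ref{lemma_fubini},
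$$(\deg f)\,\la\Phi\ra_\pi=\big\la\pi^*g^*(\omega_Y^l)\,f^*\Phi\big\ra
=(\deg g)\,\la f^*\Phi\ra_\pi.$$
So $f^*$ multiplies the numerator and the denominator of $\delta$ by the
same constant, that is,
$\delta(f^*\alpha,f^*\beta)=\delta(\alpha,\beta)$.

Write $\omega_n:=(f^n)^*\omega$. Proposition \ref{prop_triangle} gives
$$\delta(\omega_{n+r},\omega)\leq
\delta(\omega_{n+r},\omega_n)\,\delta(\omega_n,\omega)
=\delta(\omega_r,\omega)\,\delta(\omega_n,\omega).$$
By Fekete's lemma, $\delta(\omega_n,\omega)^{1/n}$ converges to its
infimum. If $\omega'$ is another big form and
$\omega'_n:=(f^n)^*\omega'$, then
$$\delta(\omega'_n,\omega')\leq
\delta(\omega'_n,\omega_n)\,\delta(\omega_n,\omega)\,\delta(\omega,\omega')
=\delta(\omega',\omega)\,\delta(\omega_n,\omega)\,\delta(\omega,\omega').$$
Taking $n$-th roots and exchanging $\omega$ with $\omega'$, we see that
the limit does not depend on $\omega$. Finally, for $\omega=\omega_X$,
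the number $\delta(\omega_n,\omega)$ is $\lambda_p(f^n|\pi)$ times a
positive constant independent of $n$.
\end{proof}

The ordinary dynamical degrees are those relative to the map onto a
point. Thus, for $0\leq p\leq k$ and $0\leq j\leq l$, the $n$-th roots
of
$$\lambda_p(f^n):=\big\la(f^n)^*(\omega_X^p)\,\omega_X^{k-p}\big\ra
\quad\mbox{and}\quad
\lambda_j(g^n):=\big\la(g^n)^*(\omega_Y^j)\,\omega_Y^{l-j}\big\ra$$
converge to numbers $d_p(f)$ and $d_j(g)$, a fact due to Dinh and Sibony
\cite{DS1,DS2}. In this case, Proposition \ref{prop_degree} says that
for every big form $\omega$ on $X$ and every $n\geq1$,
\begin{equation} \label{eq_absolute}
d_p(f)=\lim_{r\to\infty}\big\la(f^r)^*(\omega^p)\,\omega^{k-p}\big\ra^{1/r},
\qquad
d_p(f)^n\leq2^{p(k-p)}\,
\frac{\big\la(f^n)^*(\omega^p)\,\omega^{k-p}\big\ra}{\la\omega^k\ra}.
\end{equation}

\begin{remark} \rm
These degrees are the ones of \cite{DN}. There, pull-backs are defined
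by integration on the graph, and this is the same as integration on a
dense Zariski open subset of the source. So the definitions of $d_p(f)$
and $d_j(g)$ agree, and so do those of $d_p(f|\pi)$ when $\pi$ is
holomorphic. For a meromorphic $\pi$, the relative degrees are defined
in \cite{DN} through a model $\tau:\widehat X\to X$ on which
$\pi\circ\tau$ is holomorphic, using the map
$\tau^{-1}\circ f\circ\tau$ and a K\"ahler form $\widehat\omega$ on
$\widehat X$. By (\ref{eq_change}), this amounts to choosing the big
form $\omega=(\tau^{-1})^*\widehat\omega$ in Proposition
\ref{prop_degree}, so the result is again $d_p(f|\pi)$.
\end{remark}

\section{Proofs of the results} \label{section_proof}

\noindent
{\bf Proof of Theorem \ref{th_main}.}
Fix $0\leq p\leq k$ and denote by $D$ the maximum in the statement. For
$t>0$, the form $\gamma_t:=\omega_X+t\pi^*\omega_Y$ is big. For
$n\geq0$, set
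$$P_n(t):=\big\la(f^n)^*(\gamma_t^p)\,\gamma_t^{k-p}\big\ra.$$
Since $\pi\circ f^n=g^n\circ\pi$, we have
$$P_n(t)=\Big\la\big((f^n)^*\omega_X+t\,\pi^*(g^n)^*\omega_Y\big)^p\,
\big(\omega_X+t\,\pi^*\omega_Y\big)^{k-p}\Big\ra.$$
This is a polynomial in $t$ with non-negative coefficients. Each factor
$t$ comes with a $(1,1)$-form pulled back from $Y$, and a product of
more than $l$ such forms is zero. So $\deg P_n\leq l$.

Let $c_n$ be the coefficient of $t^l$. It is obtained by choosing the
term containing $t$ in $j$ of the first $p$ factors and in $l-j$ of the
last $k-p$ factors. The possible values of $j$ are exactly those in the
theorem. We apply Lemma \ref{lemma_fubini} to
$$\Psi=(g^n)^*(\omega_Y^j)\,\omega_Y^{l-j}\quad\mbox{and}\quad
\Phi=(f^n)^*(\omega_X^{p-j})\,\omega_X^{m-p+j}$$
and find
$$c_n=\sum_j\binom pj\binom{k-p}{l-j}\,
\lambda_j(g^n)\,\lambda_{p-j}(f^n|\pi)>0.$$
The number of terms and the binomial coefficients do not depend on $n$.
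Therefore $c_n^{1/n}\to D$.

We now use (\ref{eq_absolute}) with $\omega=\gamma_t$. Since
$P_n(1)\geq c_n$, its first part gives
$$d_p(f)=\lim_{n\to\infty}P_n(1)^{1/n}\geq D.$$
Its second part holds for every $t>0$. Keeping $n$ fixed and letting
$t\to\infty$, we get
$$d_p(f)^n\leq2^{p(k-p)}\lim_{t\to\infty}\frac{P_n(t)}{P_0(t)}
=2^{p(k-p)}\,\frac{c_n}{c_0}.$$
Taking $n$-th roots and letting $n\to\infty$ gives $d_p(f)\leq D$.
\hfill$\square$

\bigskip

\noindent
{\bf Proof of Corollary \ref{cor_degree}.}
When $k=l$, the only index in Theorem \ref{th_main} is $j=p$. Moreover,
$d_0(f|\pi)=1$ because $\lambda_0(f^n|\pi)$ is a positive constant.
\hfill$\square$

\bigskip

\noindent
{\bf Proof of Corollary \ref{cor_distinct}.}
By Theorem \ref{th_hodge}, the function
$q\mapsto\frac1n\log\lambda_q(f^n|\pi)$ is concave. Its values at $q=0$
and $q=m$ tend to $0$ and to $\log(\deg f/\deg g)$, by the first
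identity in the proof of Proposition \ref{prop_degree}. So the sequence
$(d_q(f|\pi))_q$ is positive and log-concave. Taking a point as the
base, we get the same property for $(d_j(g))_j$.

In such a sequence, two equal consecutive terms are maximal. Under the
hypothesis of the corollary, the product $d_j(g)d_q(f|\pi)$ therefore
attains its maximum at two pairs $(j,q)$ whose sums are consecutive
integers $p$ and $p+1$. By Theorem \ref{th_main}, both $d_p(f)$ and
$d_{p+1}(f)$ are equal to this maximum.
\hfill$\square$

\end{document}
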